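# Exact limits for Seer: A statistical method for weighted LHCO events

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Seer package turns LHCO files into cross sections and exclusion contours, but neither output has a guaranteed confidence level. This article supplies that guarantee at every event count, using numbers that Seer and the experiments already report. Cross sections receive a closed-form interval that holds for any mixture of event weights. Signal regions are combined without a correlation matrix and with finite Monte Carlo statistics included. For large counts, no valid combination has better worst-case sensitivity.

## 1 Introduction

Seer [1], CheckMATE [2] and MadAnalysis 5 [3] reduce simulated collisions to weighted event counts, which tools such as Spey [4] compare with data. These counts serve two purposes, and each raises a statistical problem.

The first purpose is to quote a cross section after cuts. Seer merges files with different weights and adds their errors in quadrature, which is unreliable when a heavily weighted file contributes few events. The standard conservative alternative is the gamma interval of Fay and Feuer [5]. Its coverage was conjectured in 1997, but Nonomiya [6] has recently shown that its 97.5% upper limit can fail more than 5% of the time.

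The second purpose is to exclude models. Ref. [1] excludes a point whenever any one signal region does, and identifies the missing correlations between systematic errors as the obstacle to a proper combination. Where no correlations are published, current practice keeps only the most sensitive region [7], or combines non-overlapping regions as though they were uncorrelated [8]. For Gaussian data, Koch [9] retains the uncorrelated fit and inflates its variance to the worst case. Asymptotic likelihood methods can undercover when Monte Carlo samples are finite [10]. Exact limits have been obtained for channels that each have their own Poisson calibration counts [11], a setting without shared systematic errors.

This article addresses both problems. Here *exact* means that the error probability never exceeds its nominal value.

- **Theorem 1** gives an exact cross section interval from the same three numbers that the Fay–Feuer interval uses.
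- **Theorem 2** gives an exact combined exclusion for every correlation matrix, every true background and every size of Monte Carlo or control sample.
- **Theorem 3** shows that this combination is asymptotically optimal in the worst case over correlations. Its gain over the best region, and over variance inflation, is unbounded.

The starting point is Gaffke's test [12], recently proved valid by Vlassis and Thomas [13] and studied for bounded means in [14]. Exponentially randomized weights have also been used for weighted Poisson data [15]. Those constructions need every individual event weight, which a published search does not provide.

The main new step, Lemmas 2 and 3, removes that need. It uses the interpolation technique of [16]. Hallman [17] showed that a gamma law is extremal sufficiently far in the tail and conjectured where that region begins. Lemma 3(iii) proves his threshold for the comparison needed here. The region weights solve the scalar version of the problem known in data fusion as split covariance intersection [18]. To my knowledge, the finite-sample guarantees of Theorems 1 and 2 are new.

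Section 2 lists the assumptions, Section 3 states the results and Section 4 proves them. Extensions and examples follow in Sections 5 and 6. All results are analytic; no software or simulation is reported.

Throughout, $E,E',E_j$ are unit exponential variables, $\Gamma_\theta$ is a unit-scale gamma variable of shape $\theta$ (with $\Gamma_0=0$), and $Z$ is standard normal with distribution function $\Phi$. All are independent of each other and of the data. $P_*$ denotes probability over them with the data held fixed.

## 2 Setting up the method

### 2.1 Pre-requisites

A *weighted sum* is a variable

$$Y=\sum_{j=1}^N y_j+G,\qquad \Lambda=\mathbb E Y. \tag{1}$$

Here $N$ is Poisson, the $y_j$ are identically distributed with finite mean, and $G$ is Gaussian with variance $\rho^2\ge0$. All are independent. The weights may have either sign, but obey $y_j\le c$ for a constant $c\ge0$ known in advance.

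Any collection of independent Poisson samples has this form. Files of fixed size are treated in Section 5.2.

For a search with $m$ signal regions, the inputs are given in Table 1.

**Table 1.** Inputs for region $i$.

| Parameter | Explanation |
|---|---|
| $n_i$ | observed count |
| $b_i\pm\Delta_i$ | published background estimate |
| $s_i\pm\delta_i$ | simulated signal yield and its Monte Carlo error |
| $a_i\ge0$ | weight assigned to the region by the user, not all zero |

The following model is assumed.

1. The regions are disjoint. The $n_i$ are independent Poisson counts with means $\beta_i+\mu\,\mathbb E s_i$, where the backgrounds $\beta_i$ and the signal strength $\mu\ge0$ are unknown.
2. The background estimate is $b=\sum_jx_j+\eta$, with $\mathbb E b=\beta$. The vectors $x_j\in[0,\infty)^m$ form a Poisson sample of simulated or control events. The systematic term $\eta$ is jointly Gaussian with a fixed covariance $C$. Neither the $x_j$ nor $C$ is known, only that $\Delta_i^2\ge\sum_jx_{ji}^2+C_{ii}$.
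3. The $s_i$ are sums of non-negative weights from a Poisson sample, and $\delta_i^2$ is at least the sum of squared weights in region $i$.
4. The data, the two samples and $\eta$ are independent. The $a_i$ are chosen independently of them, for example from a pilot simulation.

### 2.2 Co-requisites

Two published results are used.

**Vlassis–Thomas** ([13], Theorem 1 with $X_j=1-\xi_j/c$). Let $\xi_1,\dots,\xi_n$ be independent with mean zero and $\xi_j\le c$, where $c>0$. Then $K=P_*(\sum_j\xi_jE_j+cE_0\ge0)$ satisfies $P(K\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.

**Log-concavity** (see [19]). Convolutions of log-concave densities are log-concave. A variable $X$ with such a density has a log-concave survival function, and $e^{-1}\le P(X\ge\mathbb EX)\le1-e^{-1}$.

## 3 Using the method

### 3.1 Cross section output

For real $k\ge0$, define $q_\alpha(k)$ by $P(\Gamma_{k+1}\ge q_\alpha(k))=\alpha$. At integer $k$ this is the usual Poisson upper limit after $k$ events [20]. Set

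$$H_\alpha(k)=\max\left\{q_\alpha(k)-k,\;2+\sqrt{k+2}\right\}.$$

**Theorem 1.** *Let $Y$ be a weighted sum, and let $V\ge\rho^2+\sum_jy_j^2$ be any bound, possibly depending on the data.*

*(a) For $c>0$ and $0<\alpha<1$, the upper limit*

$$U=Y+c\,H_\alpha(V/c^2) \tag{2}$$

*satisfies $P(\Lambda\ge U)\le\alpha$.*

*(b) For $\alpha\le0.025$, $H_\alpha(k)=q_\alpha(k)-k$ for all $k$. At these levels, no exact limit of the form (2) with a non-decreasing $H$ is smaller at any integer $k$.*

*(c) If the weights are non-negative and $G=0$, then for every $z\ge1$,*

$$P\big(\Lambda<Y-z\sqrt V\big)\le\Phi(-z). \tag{3}$$

*This statement is false for every $0<z<1$.*

In Seer, $Y$ is the group cross section, $V$ is the square of its quoted error, and $c$ is the largest per-event weight in the group. Files with no passing events must be included when finding $c$. An exact 95% interval is then

$$\Big[\,Y-1.96\sqrt V,\;\;Y-V/c+c\,q_{0.025}(V/c^2)\,\Big]. \tag{4}$$

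### 3.2 Exclusion output

Set $c=\max_ia_i$ and

$$\tau^2=\Big(\sum_ia_i\Delta_i\Big)^2+\mu^2\sum_ia_i^2\delta_i^2 .$$

With an independent gamma variable for each region, define

$$p(\mu)=P_*\Big(cE_0+\sum_ia_i\Gamma_{n_i}+\tau Z\ge a\cdot(b+\mu s)\Big). \tag{5}$$

**Theorem 2.** *In the model of Section 2.1, the true $\mu$ satisfies $P(p(\mu)\le\alpha)\le\alpha$ for every $\alpha\le0.1$.*

The ratio $p(\mu)/p(0)$, formed as in the $CL_s$ prescription [21], is at least $p(\mu)$ and so has the same guarantee. For any number of regions, Fourier inversion reduces (5) to one integral:

$$p(\mu)=\frac12+\frac1\pi\int_0^\infty \mathrm{Im}\,\frac{e^{-i\omega\,a\cdot(b+\mu s)-\tau^2\omega^2/2}}{(1-ic\omega)\prod_l(1-ia_l\omega)^{n_l}}\,\frac{d\omega}{\omega}.$$

For one region, (5) is the Poisson probability of at most $n$ events, averaged over a Gaussian mean whose negative values are set to zero. This is a version of the Cousins–Highland prescription [22], whose upper limits have been observed to be conservative [23]. Theorem 2 proves conservativeness for this version.

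### 3.3 Region weights

Let $\bar\beta_i>0$, $\bar s_i\ge0$ and $\bar\Delta_i\ge0$ be nominal values, with $\bar s\ne0$. The recommended weights are

$$a_i=\frac{(\bar s_i-\lambda\bar\Delta_i)_+}{\bar\beta_i},\qquad \lambda=\sum_i\frac{\bar\Delta_i(\bar s_i-\lambda\bar\Delta_i)_+}{\bar\beta_i}, \tag{6}$$

where $x_+=\max(x,0)$. The second equation has a unique solution $\lambda\ge0$, since its right side is continuous, non-negative and non-increasing. Define the sensitivity $S_*=\sqrt{a\cdot\bar s}$.

To state optimality, let $L\to\infty$ with exactly known signals $\sqrt L\,\bar s_i$. Let $b$ be Gaussian with covariance $L\bar C$, where $\bar C_{ii}=\bar\Delta_i^2$ and $\Delta_i=\sqrt L\,\bar\Delta_i$. This scaling keeps statistical and systematic errors comparable. *Power* means the probability of excluding $\mu$ when there is no signal and $\beta=L\bar\beta$. Write $z_\alpha=\Phi^{-1}(1-\alpha)$.

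**Theorem 3.** *(a) For every $\bar C$ and every $\mu\ge z_\alpha/S_*$, the test $p(\mu)\le\alpha$ with weights (6) has limiting power at least $\Phi(\mu S_*-z_\alpha)$.*

*(b) There is a $\bar C$ for which no test having level $\alpha$ for all backgrounds exceeds this limiting power, even if the test is given $\bar C$.*

Thus $z_\alpha/S_*$ is asymptotically the best median limit that can be guaranteed without correlation information.

## 4 Deriving the method

### 4.1 A test that uses every event

For a weighted sum (1), define the auxiliary variable

$$T=\rho Z+c(E_0-1)+\sum_jy_j(E_j-1). \tag{7}$$

**Lemma 1.** *$K=P_*(T\ge\Lambda-Y-c)$ satisfies $P(K\le\alpha)\le\alpha$ for all $\alpha$.*

*Proof.* Shift $Y$ so that $\mathbb EG=0$, and fix $c'>c$. For large $n$, take independent variables $Y_1,\dots,Y_n$, each equal to a random weight with probability $\mathbb EN/n$ and to zero otherwise. Take also $n$ independent symmetric variables $\xi'_j=\pm\rho/\sqrt n$.

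The variables $Y_j-\Lambda/n$ and $\xi'_j$ have mean zero and, for large $n$, are at most $c'$. By [13],

$$K_n=P_*\Big(\sum_jY_jE_j-\frac\Lambda n\sum_jE_j+\sum_j\xi_j'+\sum_j\xi_j'(E_j'-1)+c'E_0\ge0\Big)$$

satisfies $P(K_n\le\alpha)\le\alpha$.

The number of weights drawn converges in law to $N$, and $\sum\xi_j'$ converges in law to $G$. By Skorokhod's representation, take both limits to be almost sure and use one common sequence of weights. Under $P_*$, $n^{-1}\sum E_j\to1$ in probability. Lyapunov's theorem gives $\sum\xi_j'(E_j'-1)\Rightarrow\rho Z$ for every choice of signs.

The limiting law is continuous because $c'>0$. Hence, almost surely,

$$K_n\to K(c')=P_*\Big(\sum_jy_jE_j+G+\rho Z+c'E_0\ge\Lambda\Big).$$

Fatou's lemma gives $P(K(c')<\alpha)\le\alpha$. Since $K(c')\downarrow K$ as $c'\downarrow c$, also $P(K<\alpha)\le\alpha$ for every $\alpha$. Approaching $\alpha$ from above completes the proof. ∎

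### 4.2 Locating the convex tail

Write $M(\zeta)$ for a moment generating function. Multiplying $M$ by $\zeta$ applies $-d/dt$ to the density. Dividing it by $1-y\zeta$ adds $yE$ to the variable.

**Lemma 2.** *Let $W=\rho Z+\sum_iy_i(\Gamma_{\theta_i}-\theta_i)$ be a finite sum with variance $\sigma^2$, where $\theta_i>0$ and $y_i\ne0$. Let $y\le y_i$ for all $i$. Suppose that either*

*(a) $\rho>0$, $y<0$ and all $\theta_i=1$; or*

*(b) $\rho=0$, $y>0$, there are at least three terms, and at most one $\theta_i$ differs from 1.*

*Then the density $f$ of $W+yE$ is convex on $[\sigma,\infty)$.*

*Proof.* In case (a), $f$ is smooth. In case (b) the total shape of $W+yE$ exceeds 3, so $f$ is twice continuously differentiable.

**Step 1: $f''$ changes sign at most twice.** If $\psi+w\psi'=\chi$, then $(e^{t/w}\psi)'=e^{t/w}\chi/w$. By Rolle's theorem, $\psi$ has at most one more sign change than $\chi$. If $\psi$ is the convolution of an integrable $\chi$ with the density of $wE$, it has no more than $\chi$, because $e^{t/w}\psi$ then vanishes at one end of the line.

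In case (a), start from the second derivative of a Gaussian density, which has two sign changes, and convolve with each exponential.

In case (b), up to a shift, $f$ is a gamma density of shape in $(0,1]$ convolved with at least three exponentials. The second derivative of that gamma density is positive on $(0,\infty)$. After two convolutions, the second derivative therefore has at most two sign changes there. At this stage the density and its first derivative vanish at zero, and the second derivative is integrable. Further convolutions thus commute with two derivatives and add no sign changes.

**Step 2: reduction to a maximum.** The function $g=-f'$ vanishes at infinity and attains a positive global maximum at some $t_*$. It is negative somewhere to the left of $t_*$, so $g'$ takes the signs $-,+$ before $t_*$. A positive value of $g'$ after $t_*$ would have to be preceded by a negative value after $t_*$, giving three sign changes. Hence $f''\ge0$ on $[t_*,\infty)$, and it remains to prove $t_*\le\sigma$.

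**Step 3: an identity.** Let $M$ belong to $W$, whose density is $h=f-yg$. The transform of $g$ is $\hat g=\zeta M/(1-y\zeta)$. Differentiating $\ln M$ gives

$$M'=\zeta M\Big[\rho^2+\sum_i\frac{\theta_iy_i^2}{1-y_i\zeta}\Big]
=\hat g\Big[\sigma^2-\rho^2y\zeta+\sum_i\frac{\theta_iy_i^2(y_i-y)\zeta}{1-y_i\zeta}\Big].$$

Define $D_i(t)=g(t)-\mathbb Eg(t-y_iE)$. Its transform is $-y_i\zeta\hat g/(1-y_i\zeta)$, and $D_i'=g'-D_i/y_i$. Inverting the transforms yields

$$t\,h=\sigma^2g+\rho^2yg'-\sum_i\theta_iy_i(y_i-y)D_i. \tag{8}$$

Differentiate (8) at $t_*$, where $g'=0$ and $h'=-g$:

$$h-t_*g=\rho^2yg''+\sum_i\theta_i(y_i-y)D_i .$$

Eliminating $h$ between this equation and (8) gives, at $t_*$,

$$(\sigma^2-t_*^2)\,g=\rho^2y\,t_*g''+\sum_i\theta_i(y_i-y)(t_*+y_i)D_i. \tag{9}$$

The terms containing $\rho$ are absent in case (b).

**Step 4: signs.** Suppose $t_*>\sigma$, so that the left side of (9) is negative. Since $t_*$ is a global maximum, $D_i\ge0$. In case (a), $yg''\ge0$ and $|y_i|\le\sigma<t_*$. In case (b), $y_i>0$. The right side is therefore non-negative in both cases, a contradiction. ∎

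### 4.3 Removing the individual weights

Fix the coefficients in (7), with $y_j\le c$. For any $\tau^2\ge\rho^2+\sum_{y_j<0}y_j^2$, define

$$X=\tau Z+c(E_0-1)+\sum_{y_j>0}y_j(E_j-1),$$

and suppose that $\sigma^2=\mathrm{Var}\,X>0$.

**Lemma 3.**

*(i) $P_*(T\ge t)\le P_*(X\ge t)$ for $t\ge\sigma$.*

*(ii) $P_*(X\ge t)>0.1$ for $t<\sigma$.*

*(iii) If $c>0$ and $\kappa=\sigma^2/c^2$, then $P_*(X\ge t)\le P_*(c(\Gamma_\kappa-\kappa)\ge t)$ for $t\ge c+\sqrt{\sigma^2+c^2}$.*

*Proof.* Assume $\rho>0$ until Step 6. The following consequence of Fourier inversion is used repeatedly. If $\partial_uM$ equals $\zeta^3$ times the transform of $f$, then the $u$-derivative of the upper tail probability at $t$ is $f''(t)$.

**Step 1: the density $h$ of $X$ is non-increasing on $[0,\infty)$.** Let $c_i$ be the positive exponential coefficients of $X$. Differentiating its generating function gives

$$t\,h(t)=-\tau^2h'(t)+\sum_ic_i\,[\mathbb Eh(t-c_iE)-h(t)].$$

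The right side is non-positive at a mode, so every mode is at most zero. The claim follows by log-concavity. The derivative of $P_*(X\ge t)$ with respect to $\tau^2$ is $-h'(t)/2$, so this probability is non-decreasing in $\tau$ for $t\ge0$.

**Step 2: proof of (i).** For $u>0$, form $T_u$ from $T$ by replacing each negative $y_j$ with $\max(y_j,-u)$ and adding the lost variance to the Gaussian term. If $N_u$ coefficients have been changed, then away from finitely many $u$,

$$\partial_u\ln M=-\frac{N_uu^2\zeta^3}{1+u\zeta},\qquad \partial_uP_*(T_u\ge t)=-N_uu^2f''(t),$$

where $f$ is the density of $T_u-uE$. Since $\mathrm{Var}\,T_u\le\sigma^2$, Lemma 2(a) makes this derivative non-positive for $t\ge\sigma$.

The law of $T_u$ is continuous in $u$, and $T_u=T$ for large $u$. Lowering $u$ to zero removes all negative coefficients without reducing the tail. Step 1 then allows the Gaussian variance to be raised to $\tau^2$.

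**Step 3: $\mathbb EX_+^2\ge\sigma^2/2$.** Vary one positive coefficient $y$ of $X$, adjusting the Gaussian term to keep the variance fixed. Then $\partial_y\ln M=y^2\zeta^3/(1-y\zeta)$. With $f$ the density of $X+yE$,

$$\partial_y\mathbb EX_+^2=2y^2\int_0^\infty tf''(t)\,dt=2y^2f(0)\ge0 .$$

Shrinking every coefficient to zero leaves the Gaussian value $\sigma^2/2$.

**Step 4: proof of (ii).** Scale to $\sigma=1$, write $R(t)=P_*(X\ge t)$ and $R_0=R(0)$, and suppose $R(1)\le0.1$.

By Step 1, $R$ is convex on $[0,1]$, so $R(t)\le(1-t)R_0+0.1t$ there. For $t\ge1$, log-concavity gives $R(t)\le0.1e^{-\ell(t-1)}$ with $\ell=\ln(10R_0)$. Therefore

$$\mathbb EX_+^2=2\int_0^\infty tR(t)\,dt\le\frac{R_0+0.2}3+0.2\Big(\frac1\ell+\frac1{\ell^2}\Big).$$

The right side is convex in $R_0\in[e^{-1},1-e^{-1}]$. Its endpoint values are below $0.461$ and $0.445$, contradicting Step 3. Hence $R(1)>0.1$.

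**Step 5: proof of (iii).** For $0<u<c$, pool the Gaussian term and all coefficients up to $u$ into one gamma term:

$$v=\tau^2+\sum_{c_i\le u}c_i^2,\qquad X_u=u\big(\Gamma_{v/u^2}-v/u^2\big)+\sum_{c_i>u}c_i(E_i-1).$$

The law of $X_u$ is continuous in $u$ and has variance $\sigma^2$. It tends to that of $X$ as $u\to0$, and to that of $c(\Gamma_\kappa-\kappa)$ as $u\to c$.

The pooled term contributes $v\int_0^1r\zeta^2(1-ru\zeta)^{-1}dr$ to $\ln M$. Between the values $c_i$,

$$\partial_u\ln M=v\int_0^1\frac{r^2\zeta^3\,dr}{(1-ru\zeta)^2},\qquad
\partial_uP_*(X_u\ge t)=v\int_0^1r^2f_r''(t)\,dr,$$

where $f_r$ is the density of $X_u+y(E+E')$ and $y=ru$. The inversion is justified because, for imaginary $\zeta$, $|r\zeta/(1-ru\zeta)|\le1/u$ and $M$ is integrable. Now write

$$X_u+y(E+E')=y+\big[X_u+y(E'-1)\big]+yE .$$

The bracket meets the conditions of Lemma 2(b) and has variance $\sigma^2+y^2$. Thus $f_r''(t)\ge0$ for $t\ge y+\sqrt{\sigma^2+y^2}$. Since $y<c$, the tail is non-decreasing in $u$ throughout the stated range of $t$.

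**Step 6: the case $\rho=0$.** Add $\epsilon$ to $\rho^2$ and $\tau^2$, and let $\epsilon\to0$. The thresholds converge, $X$ has a continuous law, and $T$ either has a continuous law or is zero. Parts (i) and (iii) therefore pass to the limit, as does $P_*(X\ge\sigma)\ge0.1$. Part (ii) follows because $X$ has positive density on $(0,\infty)$. ∎

### 4.4 Proof of Theorem 1

**(a)** Put $k=V/c^2$ and $\tau^2=V-\sum_{y_j>0}y_j^2$, so that $\sigma^2=(k+1)c^2$. If $\Lambda\ge U$, then $t=\Lambda-Y-c$ satisfies

$$t\ge c+\sqrt{\sigma^2+c^2},\qquad k+1+t/c\ge q_\alpha(k).$$

Lemma 3(i) and (iii) give $K\le\alpha$. By Lemma 1, this has probability at most $\alpha$.

**(b)** Let $d=2+\sqrt{k+2}$. Lemma 3(iii), applied to $X=\sqrt kZ+E_0-1$, gives

$$P(\Gamma_{k+1}\ge k+d)\ge P(E_0+\sqrt kZ\ge d)=\Phi\Big(\!-\frac d{\sqrt k}\Big)+e^{k/2-d}\,\Phi\Big(\frac d{\sqrt k}-\sqrt k\Big).$$

The first term and the exponential increase with $k$, while the last factor decreases. Evaluate each at its less favourable end on the intervals $[0,2]$, $[2,4]$, $[4,6.25]$ and $[6.25,\infty)$. The resulting lower bounds are $0.030$, $0.029$, $0.038$ and $0.0256$. Hence $q_\alpha(k)\ge k+d$ for $\alpha\le0.025$.

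Next, suppose a non-decreasing $H$ has $k+H(k)<q_\alpha(k)$ at an integer $k$. Take unit weights and $\Lambda$ between these two values. The limit then fails whenever $N\le k$, which has probability greater than $\alpha$.

**(c)** Apply Lemma 1 to $-Y$ with $c=0$, so that $K=P_*(T\ge Y-\Lambda)$. If $Y-\Lambda>z\sqrt V$, then $V>0$, and Lemma 3(i) with $X=\sqrt VZ$ gives $K\le\Phi(-z)$. This proves (3).

For unit weights, the mean at which $P(N\ge n)=\Phi(-z)$ is $n-z\sqrt n+(z^2-1)/3+o(1)$, by the Cornish–Fisher expansion for $\Gamma_n$. When $0<z<1$ and $n$ is large, this lies below $n-z\sqrt n$. Any $\Lambda$ between the two violates (3). ∎

### 4.5 Proof of Theorem 2

At the true $\mu$, the variable $Y=a\cdot(n-b-\mu s)$ is a weighted sum with $\Lambda=0$ and $G=-a\cdot\eta$. Each data event in region $i$ has weight $a_i\le c$. Each simulated or control event has a non-positive weight.

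The matrix $B=C+\sum_jx_jx_j^{\mathsf T}$ is positive semidefinite with $B_{ii}\le\Delta_i^2$, so $B_{il}\le\Delta_i\Delta_l$. Consequently,

$$\rho^2+\sum_{y_j<0}y_j^2\le a^{\mathsf T}Ba+\mu^2\sum_ia_i^2\delta_i^2\le\tau^2 .$$

Lemma 3 therefore applies to every outcome, and $p(\mu)=P_*(X\ge t)$ with $t=-Y-c$. If $p(\mu)\le\alpha\le0.1$, part (ii) forces $t\ge\sigma$. Part (i) then gives $K\le p(\mu)\le\alpha$, and Lemma 1 finishes the proof. ∎

### 4.6 Proof of Theorem 3

Let $D=\mathrm{diag}(\bar\beta_i)$. Equation (6) implies $\lambda=a\cdot\bar\Delta$ and $a^{\mathsf T}Da+\lambda^2=S_*^2$.

**(a)** With no signal, $A=a\cdot(n-b)/\sqrt L$ tends to a centred Gaussian of variance $S_C^2=a^{\mathsf T}(D+\bar C)a\le S_*^2$. Since $n_i/L\to\bar\beta_i$ in probability, the central limit theorem applied to (5) gives

$$p(\mu)=\Phi(A/S_*-\mu S_*)+o_P(1).$$

The power tends to $\Phi\big((\mu S_*-z_\alpha)S_*/S_C\big)$, which is at least the stated value.

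**(b)** Set $v_i=\min(\bar\Delta_i,\bar s_i/\lambda)$, or $v=0$ if $\lambda=0$. The matrix

$$\bar C=vv^{\mathsf T}+\mathrm{diag}(\bar\Delta_i^2-v_i^2)$$

is a covariance with the required diagonal. Wherever $a_i>0$, $v_i=\bar\Delta_i$. Hence $\bar Ca=\lambda v$ and $(D+\bar C)a=\bar s$.

Compare the no-signal point with the point having signal strength $\mu$ and background $L\bar\beta-\mu\sqrt L\,\bar Ca$. At the second point the counts have means $L\bar\beta_i(1+\mu a_i/\sqrt L)$. The log-likelihood ratio is

$$\sum_i\Big[n_i\ln\Big(1+\frac{\mu a_i}{\sqrt L}\Big)-\mu\sqrt L\,a_i\bar\beta_i\Big]-\frac{\mu\,a\cdot(b-L\bar\beta)}{\sqrt L}-\frac{\mu^2}2a^{\mathsf T}\bar Ca .$$

Under either point, this equals $\mu A-\mu^2S_*^2/2+o_P(1)$. The limit of $A$ is Gaussian with variance $S_*^2$ and mean $0$ or $\mu S_*^2$, respectively. A level-$\alpha$ test rejects with probability at most $\alpha$ at the second point. The Neyman–Pearson lemma then bounds its limiting power at the first by $\Phi(\mu S_*-z_\alpha)$. ∎

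## 5 Modifying the method

### 5.1 Overlapping regions and negative weights

Inclusive jet searches often have overlapping regions, and next-to-leading-order samples contain negative weights. In both cases $Y=a\cdot(n-b-\mu s)$ is still a weighted sum of mean zero, so Theorem 1(a) gives an exact test.

**Step 1:** Fix $c$ to bound the contribution of any one event to $Y$. It must cover the total weight of regions that can share a data event, and the contribution of any negatively weighted simulated event.

**Step 2:** Set $n_{il}=0$ for disjoint regions, and $n_{il}=\min(n_i,n_l)$ otherwise. This bounds the number of shared events, so an admissible choice is

$$V=\sum_{i,l}a_ia_ln_{il}+(a\cdot\Delta)^2+\mu^2(a\cdot\delta)^2.$$

**Step 3:** Exclude $\mu$ if $Y+cH_\alpha(V/c^2)\le0$.

### 5.2 Files of fixed size

A file of independent events gives a Poisson sample if a Poisson number of them is read and the weights are normalized to the mean of that number. For a file of 50,000 events, a mean of 48,500 overruns the file with probability below $2\times10^{-10}$, by Chernoff's bound. This amount is added to $\alpha$ for each file.

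Samples can also be used whole. If sample $f$ has selection efficiency $\epsilon_f<1$, every error bound is multiplied by at most $\prod_f(1-\epsilon_f)^{-1}$. This factor is close to one for strongly suppressed backgrounds.

The reason is that, given their number, the selected events have the same law under both sampling schemes. The ratio of the binomial to the Poisson probability of that number, at equal means, is at most $(1-\epsilon_f)^{-1}$ [24].

### 5.3 Fake rates

The intervals cover the expectation of the weighted sum, so the weights should be unbiased. As described in [1], Seer converts one of $k$ eligible jets at random and multiplies the weight by the fake rate $\epsilon$. For jets that fake independently, the unbiased factor for exactly one fake is $k\epsilon(1-\epsilon)^{k-1}$. That factor should be used, and included in the bound $c$.

## 6 Examples

### 6.1 Cross sections after cuts

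Consider one file of unit weight, and read Seer's error as a Gaussian standard deviation. The nominal 97.5% upper limit is $1.96$ for no passing events and $2.96$ for one. A true mean just above $2.96$ is missed with probability approaching $3.96\,e^{-2.96}=0.205$. Table 2 compares the three rules.

**Table 2.** Worst-case failure probability of a nominal 97.5% upper limit.

| Rule | Failure probability |
|---|---|
| Seer estimate plus 1.96 errors | at least 0.205 |
| Fay–Feuer [5] | at least 0.0518 [6] |
| Eq. (4) | at most 0.025 |

As a mixed example, take $10^4$ passing events of weight 0.01 fb and one of weight 1 fb. Seer reports $101\pm1.41$ fb. Here $k=2$ and $q_{0.025}(2)=7.22$, so (4) gives $[98.2,\,106.2]$ fb.

### 6.2 Combining signal regions

**Example 1: the boolean rule.** Take six background-free regions, each with true signal $\ln20$. Each excludes the true model at 95% confidence when it is empty. The rule of [1] therefore excludes the truth with probability $1-0.95^6=0.265$. Equation (5) with equal weights keeps this below $0.05$. If all six regions are empty, its limit on $\mu$ is also six times stronger than that of any one region.

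For the remaining examples, the worst-case large-count sensitivity of arbitrary weights is

$$S(a)=\frac{a\cdot\bar s}{\sqrt{a^{\mathsf T}Da+(a\cdot\bar\Delta)^2}}.$$

**Example 2: three regions.** Let $\bar\beta=(100,16,4)$, $\bar\Delta=(20,2,1)$ and $\bar s=(30,12,6)$. Equation (6) gives $\lambda=2$ and $a=(0,\tfrac12,1)$, so $S_*^2=12$. The best single region has $S^2=7.2$. The combination is thus 29% more sensitive, with no assumption about the correlations.

**Example 3: an unbounded gain.** Take $m$ regions with $(\bar\beta_i,\bar s_i,\bar\Delta_i)=(4^i,2^i,0)$, and $m'$ further regions with all three values equal to one. Then $S_*^2\ge m$. The alternatives remain bounded:

- Any single region has $S^2\le1$.
- Any unweighted merger has $S^2\le5$. A merger within the first group gives at most 4, one within the second gives at most 1, and these bounds add by the Cauchy–Schwarz inequality.
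- The uncorrelated fit uses $a_i=\bar s_i/(\bar\beta_i+\bar\Delta_i^2)$. After worst-case variance inflation it has $S^2=(m+m'/2)^2/(m+m'/4+m'^2/4)$, which tends to 1 as $m'\to\infty$.

## 7 Summary

The numbers printed by Seer suffice for an exact cross section interval, Eq. (4), including the mixtures of weights for which the Fay–Feuer interval fails. Together with a published table of counts and background errors, they also suffice for an exact combination of signal regions, Eq. (5). With the weights (6), that combination attains the best worst-case sensitivity possible for large counts.

These guarantees depend on the model of Section 2.1. Systematic errors are additive and jointly Gaussian, and region weights are chosen independently of the numbers being tested. Errors in detector simulation or in the signal normalization are not covered. Optimality of the combination is proved only for disjoint regions and large counts, and the ATLAS contours of [1] have not been recomputed.
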